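\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\pol}{{\EuScript K}}
\newcommand{\Ss}{{\EuScript S}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\rec}{\vec{\EuScript C}}
\newcommand{\ven}{\vec{\tt e}_n}

\begin{document}

\title[Convex polyhedra as polynomial images: a short proof]{A short proof of the characterization of convex polyhedra that are polynomial images of Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fernando, Gamboa and Ueno showed that a convex polyhedron $\pol\subset\R^n$ with $n$-dimensional recession cone is a polynomial image of $\R^n$. They also showed that its interior is a polynomial image of $\R^{n+1}$, and of $\R^n$ when no facet of $\pol$ is bounded. We give a short proof of these results that treats $\pol$ and its interior by the same construction. Hermite interpolation provides a polynomial map whose image contains a thin collar along the boundary of $\pol$, and a second polynomial map stretches the collar over the whole interior. The proof needs no elimination of inequalities, no induction on the faces and no earlier theorem on polynomial or regular images.
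\end{abstract}

\maketitle

\section{Introduction}\label{s1}

We call a map $f:\R^n\to\R^p$ \emph{polynomial} when its coordinates are polynomials, and \emph{regular} when they are fractions of polynomials whose denominators have no real zeros. The set $f(\R^n)$ is then a \emph{polynomial} or \emph{regular image} of $\R^n$. The Tarski--Seidenberg theorem shows that it is \emph{semialgebraic}, that is, a finite union of solution sets of finite systems of polynomial equations and inequalities.

Gamboa \cite{g} asked in 1990 which semialgebraic sets are polynomial images. The question is delicate even for very simple sets. The first representation of the open quadrant \cite{fg1} relied on computer calculations, and a short proof appeared only much later \cite{fu1}. For convex polyhedra, the regular version of the problem was solved in \cite{fgu1}. The polynomial version was solved by Ueno \cite{u} for polygons and by Fernando, Gamboa and Ueno \cite{fgu2} in every dimension.

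Let $\pol\subset\R^n$ be an $n$-dimensional \emph{convex polyhedron}, that is, a finite intersection of closed half-spaces with non-empty interior $\Int(\pol)$. Its \emph{facets} are its faces of dimension $n-1$. Its \emph{recession cone} $\rec(\pol)$ consists of the vectors $\vec w$ such that $\pol+t\vec w\subset\pol$ for all $t\geq0$. Two necessary conditions are known.

\smallskip
\noindent{\bf Condition 1:} \emph{If $\pol$ or $\Int(\pol)$ is a polynomial image of some Euclidean space, then $\dim\rec(\pol)=n$.} Indeed, $\pol$ is the sum of a polytope and $\rec(\pol)$. A non-zero linear form vanishing on $\rec(\pol)$ would therefore be bounded and non-constant on both sets, whereas bounded polynomials are constant.

\smallskip
\noindent{\bf Condition 2:} \emph{If $\Int(\pol)$ is a polynomial image of $\R^n$, then every facet of $\pol$ is unbounded} \cite[Cor.~3.4]{fg2}.

\smallskip
The main results of \cite{fgu2} state that there are no further obstructions. Our aim is to give a short proof of them.

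\begin{thm}[{\cite[Thm.~1.1]{fgu2}}]\label{main1}
If $\pol\subset\R^n$ is a convex polyhedron with $\dim\rec(\pol)=n$, then there are polynomial maps $\R^n\to\R^n$ and $\R^{n+1}\to\R^n$ whose images are $\pol$ and $\Int(\pol)$, respectively.
\end{thm}

\begin{thm}[{\cite[Thm.~1.2]{fgu2}}]\label{main2}
If in addition every facet of $\pol$ is unbounded, then there is a polynomial map $\R^n\to\R^n$ whose image is $\Int(\pol)$.
\end{thm}

As far as we know, the original proof is the only one available in arbitrary dimension. It first represents a cone inside $\pol$ by means of the main theorem of \cite{fgu1}. The cone is enlarged facet by facet, and in several directions, using a refinement of Pecker's elimination of inequalities \cite{p}. The faces of dimension at most $n-2$ are then recovered one at a time, with the help of Janiszewski's separation theorem. For Theorem~\ref{main2}, a further construction removes the facets one at a time.

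We start from the boundary instead, and two maps suffice. We cut $\partial\pol$ into simplices, possibly unbounded, and push each of them into $\pol$ while dilating it. The dilation makes the regions swept by neighboring simplices overlap, so small errors leave no gaps and the faces of low dimension need no separate treatment. Hermite interpolation merges all these motions into one map $\Phi$ of $n+1$ variables. Two different substitutions in $\Phi$ give polynomial images of $\R^n$, one for $\pol$ and one for $\Int(\pol)$, that contain a thin collar along $\partial\pol$. A single polynomial map then stretches such a collar over $\Int(\pol)$. Apart from elementary convexity, we use only the Poincar\'e--Miranda theorem, the Tarski--Seidenberg theorem and the polynomial growth of semialgebraic functions.

Several ingredients have precedents. Viewing $\partial\pol$ as a graph, and enlarging an image by a map that fixes $\partial\pol$ thanks to the product of the facet equations, are ideas from \cite{u,fgu2}. In their study of polynomial images of a closed ball, Fernando and Ueno \cite{fu2} parameterize simplices by squaring coordinates and let one variable run through the pieces of a decomposition. Lemma~\ref{den} is a form of the classical device of inverting a polynomial $d$ on the hypersurface $td=1$, which is also behind the terms $xy-1$ in \cite{fg1,fu1}.

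\smallskip
\noindent{\bf Structure of the article.} Section~\ref{s2} fixes the notation and gathers the tools. Section~\ref{s3} shows how to stretch a collar and how to produce one. We represent $\pol$ in Section~\ref{s4} and $\Int(\pol)$ in Section~\ref{s5}.

\section{Preliminaries and tools}\label{s2}

Throughout Sections~\ref{s2} and \ref{s3} we assume that $n\geq2$ and that $\pol\subsetneq\R^n$ is a convex polyhedron with $\dim\rec(\pol)=n$. We set $m:=n-1$, write the points of $\R^n$ as $z=(x,y)\in\R^m\times\R$ and denote $\ven:=(0,\ldots,0,1)$. All norms are Euclidean.

\subsection{Height and collars}
Write $\pol=\{h_1\geq0,\ldots,h_s\geq0\}$, with one affine function $h_i$ for each facet. Choose affine coordinates in which $0\in\Int(\pol)$ and $\ven$ is interior to $\rec(\pol)$. Each $h_i$ then has a positive coefficient in $y$, so we may assume $h_i=y-\ell_i(x)$. After rescaling $x$, we may also assume that every $\ell_i$ is $1$-Lipschitz. Define
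$$
\varphi:=\max_i\ell_i\qquad\text{and}\qquad h(x,y):=\min_ih_i(x,y)=y-\varphi(x).
$$
Thus $\pol=\{h\geq0\}$, $\Int(\pol)=\{h>0\}$ and $\partial\pol$ is the graph of the $1$-Lipschitz function $\varphi$. For $w\in\R^m$ put
$$
\vec v(w):=(w,1+\|w\|^2).
$$
Since $1+\|w\|^2-\|w\|\geq\frac34$, for all $z,\xi\in\R^n$ and $r\geq0$ we have
\begin{equation}\label{height}
\begin{gathered}
h(z+r\ven)=h(z)+r,\qquad h(z+\xi)\geq h(z)-2\|\xi\|,\\
h(z+r\vec v(w))\geq h(z)+\tfrac34r.
\end{gathered}
\end{equation}

\begin{defn}
A set $\Ss\subset\R^n$ \emph{contains a collar} if for each $R>0$ there is $\varepsilon>0$ such that $\{\|x\|\leq R,\ 0<h\leq\varepsilon\}\subset\Ss$.
\end{defn}

\subsection{Cells and their parameterizations}\label{cells}
A \emph{cell} is the image, under an affine automorphism of $\R^m$, of one of the sets
$$
\Delta_k:=\{x_1\geq0,\ldots,x_m\geq0,\ x_1+\cdots+x_k\leq1\}\subset\R^m,\qquad 0\leq k\leq m.
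$$
It is a simplex if $k=m$, and it is unbounded if $k<m$.

\begin{lem}\label{cover}
There are cells $\sigma_1,\ldots,\sigma_N$ covering $\R^m$ such that $\varphi$ agrees on each $\sigma_j$ with an affine function $\varphi_j$. If every facet of $\pol$ is unbounded, all the cells can be chosen unbounded.
\end{lem}
\begin{proof}
The projections $\{\varphi=\ell_i\}$ of the facets of $\pol$ are $m$-dimensional convex polyhedra that cover $\R^m$, and an unbounded facet has an unbounded projection. Let $U$ be one of these projections. By the Minkowski--Weyl theorem \cite[Thm.~19.1]{r}, there are finitely many vectors of the forms $(p,1)$ and $(\vec w,0)$ in $\R^{m+1}$ such that $a\in U$ if and only if $(a,1)$ is a non-negative combination of them. They span $\R^{m+1}$ because $\dim U=m$. By Carath\'eodory's theorem \cite[\S17]{r}, each such $(a,1)$ is a non-negative combination of a basis extracted from these vectors, say $(p_0,1),\ldots,(p_k,1),(\vec w_{k+1},0),\ldots,(\vec w_m,0)$. This means that $a$ lies in the cell
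$$
\operatorname{conv}(p_0,\ldots,p_k)+\R_{\geq0}\vec w_{k+1}+\cdots+\R_{\geq0}\vec w_m\subset U.
$$
Hence $U$ is a finite union of cells.

Suppose that $U$ is unbounded, and pick $\vec w\neq0$ in its recession cone. Let $\sigma\subset U$ be a bounded cell. The ray from any point of $\sigma$ in the direction $-\vec w$ leaves $\sigma$ through a facet $E$ of $\sigma$ that is not parallel to $\vec w$. So $\sigma$ can be replaced by the unbounded cells $E+\R_{\geq0}\vec w\subset U$, where $E$ runs over such facets.
\end{proof}

We fix these cells, all of them unbounded if every facet of $\pol$ is unbounded. The regular map $u\mapsto x$ given by
$$
x_i=\Big(\frac{2u_i}{1+u_1^2+\cdots+u_k^2}\Big)^2\quad(i\leq k),\qquad x_i=u_i^2\quad(i>k)
$$
sends $\R^m$ into $\Delta_k$. It has the following continuous right inverse on $\Delta_k$:
$$
u_i=\frac{\sqrt{x_i}}{1+\sqrt{1-x_1-\cdots-x_k}}\quad(i\leq k),\qquad u_i=\sqrt{x_i}\quad(i>k).
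$$
We obtain in this way regular maps $f_j:\R^m\to\sigma_j$ and continuous maps $g_j:\sigma_j\to\R^m$ with $f_j\circ g_j=\operatorname{id}_{\sigma_j}$. Note that \emph{if $\sigma_j$ is unbounded, then $u_m$ does not occur in the denominators of $f_j$.}

\subsection{Removing denominators}
The next observation allows us to work with certain regular maps in place of polynomial ones.

\begin{lem}\label{den}
Let $G(u,\tau)=\tau Q(u,\tau)/d(u)$, where $Q:\R^m\times\R\to\R^n$ is a polynomial map and $d$ is a polynomial without zeros in $\R^m$. Then $G(\R^n)$ is a polynomial image of $\R^n$.
\end{lem}
\begin{proof}
The map $(u,t)\mapsto(u,td(u))$ is a bijection of $\R^n$, and $G(u,td(u))=tQ(u,td(u))$ is polynomial.
\end{proof}

\subsection{Two classical results}
We will use the following statements.

\smallskip
\noindent{\bf Poincar\'e--Miranda theorem} \cite{mi,v}. \emph{Let $F:\prod_{i=1}^n[\alpha_i,\beta_i]\to\R^n$ be continuous. Suppose that, for each $i$, we have $F_i\leq0$ where the $i$-th coordinate equals $\alpha_i$ and $F_i\geq0$ where it equals $\beta_i$. Then $F$ has a zero.}

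\smallskip
\noindent{\bf Polynomial growth} \cite[Prop.~2.6.1]{bcr}. \emph{If a function $\mu:{]0,+\infty[}\to\R$, not necessarily continuous, has a semialgebraic graph, then there is an integer $p\geq0$ such that $|\mu(R)|\leq R^p$ for all large $R$.}

\section{Collars of a convex polyhedron}\label{s3}

\subsection{Stretching a collar}
We show first that it is enough to reach the points that are very close to $\partial\pol$.

\begin{prop}\label{stretch}
Let $\Ss\subset\Int(\pol)$ be a semialgebraic set that contains a collar. Then there is a polynomial map $\Psi:\R^n\to\R^n$ that fixes $\partial\pol$ pointwise and satisfies $\Psi(\Ss)=\Int(\pol)$.
\end{prop}
\begin{proof}
Let $P:=h_1\cdots h_s$. For $R\geq0$, let $\mu(R)$ be the supremum of $1/P$ on $(\Int(\pol)\setminus\Ss)\cap\{\|x\|\leq R\}$, with $\mu(R):=0$ if this set is empty. It is finite because $P\geq h^s$ on $\pol$ and $\Ss$ contains a collar. The function $\mu$ is non-decreasing, and it is semialgebraic by the Tarski--Seidenberg theorem. Hence there are $M\geq1$ and an integer $p\geq0$ such that $\mu(R)<M(1+R^2)^p$ for all $R\geq0$. The polynomial $\rho:=M(1+\|x\|^2)^pP$ vanishes on $\partial\pol$, is positive on $\Int(\pol)$ and exceeds $1$ on $\Int(\pol)\setminus\Ss$. Therefore
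\begin{equation}\label{thin}
\pol\cap\{0<\rho\leq1\}\subset\Ss.
\end{equation}
Define
$$
\Psi(z):=z+\rho(z)\vec v(-x)=\big((1-\rho(z))x,\ y+\rho(z)(1+\|x\|^2)\big).
$$
This map fixes $\partial\pol$ pointwise, and $\Psi(\Ss)\subset\Int(\pol)$ by \eqref{height}.

Let us prove the opposite inclusion. On $[\varphi(x),+\infty[$ the function $\rho(x,\cdot)$ increases strictly from $0$, and $\rho(x,\varphi(x)+1)\geq1$. So for $(x,t)\in\R^m\times[0,1]$ there is a unique $Y(x,t)\in[\varphi(x),\varphi(x)+1]$ with $\rho(x,Y(x,t))=t$. The function $Y$ is continuous, as it is locally bounded and has a closed graph. We have
$$
\Psi(x,Y(x,t))=((1-t)x,H(x,t)),\quad\text{where }H(x,t):=Y(x,t)+t(1+\|x\|^2).
$$
Given $(a,b)\in\Int(\pol)$, consider
$$
\Gamma:=\{(x,t)\in\R^m\times[0,1]:\ (1-t)x=a\}.
$$
If $a\neq0$, this is the arc $\{(\frac{a}{1-t},t):0\leq t<1\}$. If $a=0$, it is $(\{0\}\times[0,1])\cup(\R^m\times\{1\})$. In both cases $\Gamma$ is connected, its only point with $t=0$ is $(a,0)$, and it contains a sequence along which $\|x\|\to+\infty$ and $t\to1$. Along that sequence
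$$
H(x,t)\geq\varphi(0)-\|x\|+t(1+\|x\|^2)\to+\infty,
$$
whereas $H(a,0)=\varphi(a)<b$. Thus $H(x,t)=b$ for some $(x,t)\in\Gamma$ with $t>0$. The point $(x,Y(x,t))$ belongs to $\Ss$ by \eqref{thin}, and $\Psi$ maps it to $(a,b)$.
\end{proof}

\subsection{Interpolating between the cells}
Choose an interior point $c_j$ of each cell $\sigma_j$. For $(u,r)\in\R^m\times\R$ define $\Phi_0(u,r):=0\in\Int(\pol)$ and
$$
\Phi_j(u,r):=\big(f_j(u),\varphi_j(f_j(u))\big)+r\,\vec v(f_j(u)-c_j),\qquad j=1,\ldots,N.
$$
For $r=0$ the map $\Phi_j$ parameterizes the part of $\partial\pol$ that lies over $\sigma_j$. As $r$ grows, this part moves into $\Int(\pol)$ by \eqref{height}, and its projection to $\R^m$ is dilated about $c_j$ by the factor $1+r$.

Let $q(\tau):=\tau(\tau-1)\cdots(\tau-N)$. By Hermite interpolation there are polynomials $\lambda_1,\ldots,\lambda_N\in\R[\tau]$ of degree less than $\deg(q^4)$ such that
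$$
\lambda_j\equiv\delta_{j\nu}\pmod{(\tau-\nu)^4}\qquad\text{for }\nu=0,\ldots,N,
$$
where $\delta_{j\nu}$ is the Kronecker symbol. Let $I_\nu$ be the closed interval of those $\tau\in\R$ for which $\nu$ is a nearest root of $q$. The rational function $(\lambda_j-\delta_{j\nu})/q^4$ has no pole in $I_\nu$ and tends to $0$ at infinity. So there is $C>0$ such that, for all $j$ and $\nu$,
\begin{equation}\label{hermite}
|\lambda_j-\delta_{j\nu}|\leq Cq^4\quad\text{on }I_\nu.
\end{equation}
Put $W(u,r):=C\sum_{j=1}^N(1+\|\Phi_j(u,r)\|^2)$ and
$$
\Phi(u,r,\tau):=\sum_{j=1}^N\lambda_j(\tau)\Phi_j(u,r)+q(\tau)^4\,W(u,r)\,\ven.
$$

\begin{lem}\label{phi}
The map $\Phi:\R^{n+1}\to\R^n$ has the following properties.
\begin{itemize}
\item[(i)] $\Phi=\tau Q(u,r,\tau)/d(u)$, where $Q$ is a polynomial map and $d$ is a polynomial without real zeros. If every facet of $\pol$ is unbounded, $d$ can be chosen independent of $u_m$.
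\item[(ii)] $\Phi(u,r,\tau)$ belongs to $\pol$ if $r\geq0$, and to $\Int(\pol)$ if $r>0$.
\item[(iii)] $\|\Phi(u,r,\tau)-\Phi_\nu(u,r)\|\leq2q(\tau)^4W(u,r)$ if $\tau\in I_\nu$.
\end{itemize}
\end{lem}
\begin{proof}
Both $q$ and the $\lambda_j$ are divisible by $\tau$, and all denominators come from the maps $f_j$ of \S\ref{cells}. This gives (i). For $\tau\in I_\nu$ write
$$
\Phi=\Phi_\nu+\xi+q^4W\ven,\qquad\text{where }\xi:=\sum_{j=1}^N(\lambda_j-\delta_{j\nu})\Phi_j.
$$
From \eqref{hermite} and $2\|\Phi_j\|\leq1+\|\Phi_j\|^2$ we get $2\|\xi\|\leq q^4W$, which proves (iii). In addition, by \eqref{height},
$$
h(\Phi)\geq h(\Phi_\nu)-2\|\xi\|+q^4W\geq h(\Phi_\nu).
$$
Now (ii) follows, since $h(\Phi_0)>0$ and $h(\Phi_\nu)\geq\frac34r$ for $\nu\geq1$ and $r\geq0$.
\end{proof}

\subsection{Producing a collar}
The map $\Phi$ has one variable too many. We show that it still covers a collar after a relation is imposed among its variables.

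\begin{prop}\label{collar}
Let $\psi(u,r)$ be either of the functions $\sqrt r$ and $ru_m$. Then the set
$$
\Ss_\psi:=\{\Phi(u,r,\tau):\ u\in\R^m,\ 0<r\leq1,\ \tau\in\R,\ q(\tau)=\psi(u,r)\}
$$
contains a collar.
\end{prop}
\begin{proof}
Fix $j\in\{1,\ldots,N\}$ and a cube $B:=[-\delta,\delta]^m$, with $0<\delta\leq\frac18$, such that $c_j+B\subset\sigma_j$. Let $R$ be any number large enough that the compact convex set $D:=\sigma_j\cap\{\|x\|\leq R\}$ contains $c_j+B$. As finitely many cells cover $\R^m$, it is enough to find $r_0>0$ such that
\begin{equation}\label{goal}
(a,\varphi(a)+\varepsilon)\in\Ss_\psi\qquad\text{for all }a\in D\text{ and }0<\varepsilon\leq r_0/2.
\end{equation}

\noindent\emph{Step} 1. \emph{The interpolation error is small compared with $r$.} Since $j$ is a simple root of $q$, the function $q$ has a continuous local inverse $\theta$, defined near $0$, with $\theta(0)=j$ and values in $I_j$. As $g_j(D)$ is compact, we can choose $r_0\in{]0,1]}$ so small that
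$$
u:=g_j(x),\qquad\tau:=\theta(\psi(u,r)),\qquad\gamma(x,r):=\Phi(u,r,\tau)
$$
are defined and continuous for $(x,r)\in D\times[0,r_0]$. Note that $\gamma(x,r)\in\Ss_\psi$ if $r>0$.

The number $q(\tau)^4$ equals $r^2$ or $r^4u_m^4$, and both $u$ and $W(u,r)$ are bounded. By Lemma~\ref{phi}(iii) there is a constant $L$ such that $\|\gamma(x,r)-\Phi_j(u,r)\|\leq Lr^2$. As $f_j(u)=x$, we can write
\begin{equation}\label{gamma}
\gamma(x,r)=(x,\varphi(x))+r\,\vec v(x-c_j)+r\,\eta(x,r),\qquad\|\eta(x,r)\|\leq Lr.
\end{equation}
Here we set $\eta(x,0):=0$, so that $\eta$ is continuous on $D\times[0,r_0]$. Shrink $r_0$ to have $\|\eta\|\leq\delta$. Then \eqref{height} yields
\begin{equation}\label{ends}
h(\gamma(x,0))=0\qquad\text{and}\qquad h(\gamma(x,r_0))\geq\tfrac34r_0-2\delta r_0\geq\tfrac12r_0.
\end{equation}

\noindent\emph{Step} 2. \emph{The dilation absorbs the error.} Let $a$ and $\varepsilon$ be as in \eqref{goal}. For $(b,r)\in B\times[0,r_0]$ put
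$$
x=x(b,r):=\frac{a+r(c_j+b)}{1+r}.
$$
This point lies in $D$ by convexity, and $x+r(x-c_j)=a+rb$. Let $\eta'$ consist of the first $m$ coordinates of $\eta$. By \eqref{gamma}, the first $m$ coordinates of $\gamma(x,r)$ are $a+r(b+\eta'(x,r))$. Consider the continuous map
$$
F:B\times[0,r_0]\to\R^m\times\R,\quad(b,r)\mapsto\big(b+\eta'(x,r),\ h(\gamma(x,r))-\varepsilon\big).
$$
It satisfies the sign conditions of the Poincar\'e--Miranda theorem: the first $m$ components because $\|\eta\|\leq\delta$, and the last one by \eqref{ends}. So $F$ has a zero $(b,r)$. There we have $\gamma(x,r)=(a,\varphi(a)+\varepsilon)$, and $r>0$ by \eqref{ends}. This proves \eqref{goal}.
\end{proof}

\section{The polyhedron as a polynomial image of $\R^n$}\label{s4}

\begin{proof}[Proof of Theorem~\ref{main1} for $\pol$]
The space $\R^n$ is the image of the identity, and $[0,+\infty[$ is the image of $t\mapsto t^2$. So we may assume that $n\geq2$ and $\pol\neq\R^n$, and use the notation of Sections~\ref{s2} and \ref{s3}. Let $\Ss$ be the image of
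$$
G:\R^m\times\R\to\R^n,\quad(u,\tau)\mapsto\Phi(u,q(\tau)^2,\tau).
$$
By Lemmas~\ref{phi}(i) and \ref{den}, $\Ss$ is a polynomial image of $\R^n$, and in particular it is semialgebraic. By Lemma~\ref{phi}(ii), $\Ss\subset\pol$. Lemma~\ref{phi}(iii) gives $G(u,j)=\Phi_j(u,0)$ for $j=1,\ldots,N$, so $\partial\pol\subset\Ss$. Finally, $\Ss$ contains $\Ss_\psi$ for $\psi=\sqrt r$, so it contains a collar by Proposition~\ref{collar}.

Let $\Psi$ be the map given by Proposition~\ref{stretch} for the set $\Ss\cap\Int(\pol)$. Then $\Psi(\Ss)=\Int(\pol)\cup\partial\pol=\pol$, so $\pol$ is a polynomial image of $\R^n$.
\end{proof}

\section{The interior as a polynomial image of $\R^n$ and $\R^{n+1}$}\label{s5}

To avoid $\partial\pol$ we keep $r$ positive, and we solve the relation $q(\tau)=ru_m$ for $u_m$. The hypothesis on the facets ensures that this does not bring $\tau$ into a denominator.

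\begin{proof}[Proof of Theorem~\ref{main2}]
The case $\pol=\R^n$ is trivial, and a half-line in $\R$ has a bounded facet. So we may again assume that $n\geq2$ and $\pol\neq\R^n$. Write $u':=(u_1,\ldots,u_{m-1})$ and consider
$$
G:\R^{m-1}\times\R\times\R\to\R^n,\quad(u',w,\tau)\mapsto\Phi\Big(\big(u',(1+w^2)q(\tau)\big),\ \frac1{1+w^2},\ \tau\Big).
$$
As $1/(1+w^2)$ ranges over $]0,1]$, the image of $G$ is exactly $\Ss_\psi$ for $\psi=ru_m$. This set lies in $\Int(\pol)$ by Lemma~\ref{phi}(ii), and it contains a collar by Proposition~\ref{collar}.

Since every facet of $\pol$ is unbounded, we may take the denominator $d$ in Lemma~\ref{phi}(i) to depend only on $u'$. Hence
$$
G(u',w,\tau)=\frac{\tau\,\widetilde Q(u',w,\tau)}{d(u')(1+w^2)^e}
$$
for some polynomial map $\widetilde Q$ and some integer $e\geq0$. By Lemma~\ref{den}, $\Ss_\psi$ is a polynomial image of $\R^n$. By Proposition~\ref{stretch}, so is $\Int(\pol)$.
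\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1} for $\Int(\pol)$]
The convex polyhedron $\pol\times\R\subset\R^{n+1}$ has recession cone $\rec(\pol)\times\R$, of dimension $n+1$, and each of its facets contains a line. By Theorem~\ref{main2}, its interior $\Int(\pol)\times\R$ is a polynomial image of $\R^{n+1}$. Dropping the last coordinate gives a polynomial map $\R^{n+1}\to\R^n$ whose image is $\Int(\pol)$.
\end{proof}

\begin{thebibliography}{FGU2}

\bibitem[BCR]{bcr} J. Bochnak, M. Coste, M.-F. Roy: Real algebraic geometry. \emph{Ergeb. Math.} {\bf36}. Springer-Verlag, Berlin (1998).

\bibitem[FG1]{fg1} J.F. Fernando, J.M. Gamboa: Polynomial images of $\R^n$. \emph{J. Pure Appl. Algebra} {\bf179} (2003), no. 3, 241--254.

\bibitem[FG2]{fg2} J.F. Fernando, J.M. Gamboa: Polynomial and regular images of $\R^n$. \emph{Israel J. Math.} {\bf153} (2006), 61--92.

\bibitem[FGU1]{fgu1} J.F. Fernando, J.M. Gamboa, C. Ueno: On convex polyhedra as regular images of $\R^n$. \emph{Proc. London Math. Soc.} (3) {\bf103} (2011), 847--878.

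\bibitem[FGU2]{fgu2} J.F. Fernando, J.M. Gamboa, C. Ueno: Unbounded convex polyhedra as polynomial images of Euclidean spaces. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) {\bf19} (2019), 509--565. {\tt arXiv:2401.12558}

\bibitem[FU1]{fu1} J.F. Fernando, C. Ueno: A short proof for the open quadrant problem. \emph{J. Symbolic Comput.} {\bf79} (2017), 57--64. {\tt arXiv:1502.07866}

\bibitem[FU2]{fu2} J.F. Fernando, C. Ueno: On polynomial images of a closed ball. {\tt arXiv:2401.12579}

\bibitem[G]{g} J.M. Gamboa: Problem posed at the meeting \emph{Reelle Algebraische Geometrie}, Oberwolfach, June 10--16 (1990).

\bibitem[Mi]{mi} C. Miranda: Un'osservazione su un teorema di Brouwer. \emph{Boll. Un. Mat. Ital.} (2) {\bf3} (1940), 5--7.

\bibitem[P]{p} D. Pecker: On the elimination of algebraic inequalities. \emph{Pacific J. Math.} {\bf146} (1990), 305--314.

\bibitem[R]{r} R.T. Rockafellar: Convex analysis. \emph{Princeton Mathematical Series} {\bf28}. Princeton University Press, Princeton (1970).

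\bibitem[U]{u} C. Ueno: Unbounded convex polygons as polynomial images of the plane. \emph{Preprint} (2013). {\tt arXiv:1307.8341}

\bibitem[V]{v} M.N. Vrahatis: A short proof and a generalization of Miranda's existence theorem. \emph{Proc. Amer. Math. Soc.} {\bf107} (1989), 701--703.

\end{thebibliography}
\end{document}
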